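\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EP}{(\mathbb{EP})}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Optimal low-lying intervals and de Branges spaces]{Optimal Low-Lying Intervals for Zeros of $L$-Functions\\ and Polynomial Weights in de Branges Spaces}
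\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M41, 42A05, 46E22}
\keywords{Low-lying zeros; one-level density; reproducing kernels; de Branges spaces; moment problems with gaps}

\begin{document}

\begin{abstract}
Assuming GRH and a one-level density theorem, Ramos (2024) bounded the distance from a given low-lying height to the nearest zero in a family of $L$-functions. We determine the optimal bound under the same hypotheses, for every symmetry type, Fourier support and height. It is strictly smaller than the previous one outside a discrete set of heights. More generally, we decide which finite unions of intervals the zeros are forced to approach. On the analytic side, we extend Ramos's sharp inequality for multiplication by $(z-\alpha)^k$ to arbitrary polynomials and arbitrary de Branges spaces.
\end{abstract}

\maketitle

\section{Introduction}
A one-level density theorem forces the zeros of a family of $L$-functions to visit certain parts of the critical line. The aim of this paper is to say exactly which ones. Theorem \ref{ThmInterval} does so for an interval, and Theorem \ref{ThmUnion} for a finite union of intervals. Behind both lies an extremal problem with polynomial weights in Hilbert spaces of entire functions, which is the subject of Theorem \ref{ThmEP}.

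\subsection{Families of \emph{L}-functions}
We work in the setting of \cite{CChiM,R}. To each member $f$ of a family $\F$ are attached a Dirichlet series $L(s,f)$ and a conductor $c_f$. The dual $L(s,\bar f)$ has the conjugate coefficients and the same conductor. We write $\frac12+i\gamma_f$ for the non-trivial zeros, listed with multiplicity, and normalize them by $\tilde\gamma_f=\gamma_f\log c_f/2\pi$. Let $\F(\Q)$ be the finite set of members with $c_f=\Q$ (or with $c_f\le\Q$), and let $Z(\Q)$ be the set of all $\tilde\gamma_f$ with $f\in\F(\Q)$.

The densities of Katz and Sarnak \cite{KS} are
\[
W_G(x)=1+\sigma\,\frac{\sin 2\pi x}{2\pi x}+\kappa\,\boldsymbol\delta_0(x),
\]
where $(\sigma,\kappa)$ is $(0,0)$, $(-1,0)$, $(0,\frac12)$, $(1,0)$, $(-1,1)$ for $G=\rm U$, Sp, O, SO(even), SO(odd), respectively. Fix one of these groups and a number $\Delta>0$. We say that $\F$ has \emph{type} $(G,\Delta)$ if the following hold.
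\begin{enumerate}
\item[(F1)] The family is closed under duality. Each $L(s,f)$ is entire and has a completion $\Lambda(s,f)=L_\infty(s,f)L(s,f)$ with $\Lambda(s,f)=\varepsilon_f\Lambda(1-s,\bar f)$, where $|\varepsilon_f|=1$ and $L_\infty$ does not vanish on the critical line.
\item[(F2)] The generalized Riemann hypothesis (GRH) holds, that is, every $\gamma_f$ is real.
\item[(F3)] For every even Schwartz function $\phi$ with $\supp\widehat\phi\subset(-\Delta,\Delta)$,
\[
\lim_{\Q\to\infty}\frac1{|\F(\Q)|}\sum_{f\in\F(\Q)}\sum_{\gamma_f}\phi(\tilde\gamma_f)=\int_\R\phi(x)\,W_G(x)\dd x.
\]
\end{enumerate}
Here $\widehat\phi(y)=\int\phi(x)e^{-2\pi ixy}\dd x$. The question is how large $\dist(\alpha,Z(\Q))$ can be for a given $\alpha\in\R$.

Under GRH, the non-principal Dirichlet characters of prime modulus form a family of type $(\mathrm U,2)$. This is due to Hughes and Rudnick \cite{HR}, who deduced the bound $\frac14+o(1)$ at $\alpha=0$. Bernard \cite{B} treated the other symmetry types at $\alpha=0$, and Carneiro, Chirre, and Milinovich \cite{CChiM} recast that problem in terms of de Branges spaces (see also \cite{CIR}). The case $\alpha\ne0$ was taken up by Ramos \cite{R}. For Dirichlet characters, Zhao \cite{Z} obtains the radius $\frac14$ at other heights by means of Beurling--Selberg functions.

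\subsection{Reproducing kernels and optimal intervals}
Let $\HH$ be the Paley--Wiener space of entire functions of exponential type at most $\pi\Delta$ that are square-integrable on $\R$, equipped with the norm
\[
\|F\|^2=\int_\R|F(x)|^2\,W_G(x)\dd x.
\]
This norm is equivalent to that of $L^2(\R)$ \cite[Section 3]{CChiM}. Hence $\HH$ has a reproducing kernel $K=K_{G,\pi\Delta}$, with $F(w)=\langle F,K(w,\cdot)\rangle$. Closed formulas for $K$ are given in \cite[Theorems 3--7]{CChiM}, for all $\Delta$ if $G\in\{\rm U,O\}$ and for $\Delta\le2$ otherwise. To our knowledge, the best bound available under (F1)--(F3) is the following.

\begin{theoremA}[Ramos {\cite[Theorems 1 and 2]{R}}; \cite{CChiM} for $\alpha=0$]
Let $\sqrt{\mathbb A(G,\pi\Delta,\alpha)}$ be the first positive zero of $x\mapsto K(\alpha-x,\alpha+x)$. Every family of type $(G,\Delta)$ satisfies
\[
\limsup_{\Q\to\infty}\dist(\alpha,Z(\Q))\le\sqrt{\mathbb A(G,\pi\Delta,\alpha)}.
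\]
\end{theoremA}

A gap in $Z(\Q)$ around $\alpha$ comes with a mirror gap around $-\alpha$, and two gaps are harder to accommodate than one. Ramos writes down a test function with a quartic factor that detects both gaps, but sets it aside because of the complexity of the resulting extremal problem \cite[Section 2]{R}. We solve that problem and show that its solution cannot be improved.

Put $\tau_0=0$, and let $\tau_1<\tau_2<\dots$ be the positive zeros of $x\mapsto K(-x,x)$. For $|\alpha|\le\tau_2/2$ define
\[
\mathbb B(G,\pi\Delta,\alpha):=\max\{|\alpha|,\ \tau_1-|\alpha|\}.
\]
For $|\alpha|>\tau_2/2$ define $\mathbb B(G,\pi\Delta,\alpha)$ to be the first positive solution $x$ of
\begin{equation}\label{DefB}
K(\alpha-x,\alpha+x)=|K(x-\alpha,\alpha+x)|.
\end{equation}
The existence of these numbers is established in Section \ref{SecInterval}.

\begin{theorem}\label{ThmInterval}
Let $G$ be any of the five groups, $\Delta>0$ and $\alpha\in\R$.
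\begin{enumerate}[(i)]
\item Every family of type $(G,\Delta)$ satisfies
\[
\limsup_{\Q\to\infty}\ \min_{\substack{\gamma_f\\ f\in\F(\Q)}}\left|\frac{\gamma_f\log c_f}{2\pi}-\alpha\right|\le\mathbb B(G,\pi\Delta,\alpha).
\]
\item There is a family of type $(G,\Delta)$ for which this minimum tends to $\mathbb B(G,\pi\Delta,\alpha)$.
\item We have $\mathbb B(G,\pi\Delta,\alpha)\le\sqrt{\mathbb A(G,\pi\Delta,\alpha)}$. Equality holds if and only if $\alpha=0$ or $2|\alpha|=\tau_m+\tau_{m+2}$ for some $m\ge0$.
\end{enumerate}
\end{theorem}

\noindent{\sc Remark.} For $G=\rm U$ one has $\tau_m=m/(2\Delta)$ and $\sqrt{\mathbb A}=1/(2\Delta)$, while \eqref{DefB} reads
\[
\frac{\sin2\pi\Delta x}{x}=\frac{|\sin2\pi\Delta\alpha|}{|\alpha|}.
\]
Thus, under GRH, the radius $\frac14$ for Dirichlet $L$-functions of prime modulus is improved at every $\alpha\notin\frac14\Z$. At $\alpha=\frac18,\frac38,\frac58$ the new radii are $0.125$, $0.204\ldots$ and $0.221\ldots$, and the gain is $O(1/|\alpha|)$ for large $|\alpha|$.

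\smallskip

\noindent{\sc Remark.} In the range $|\alpha|\le\tau_2/2$, part (i) follows from the known case $\alpha=0$ by symmetry, and what is new there is its optimality. The idea of gaining from duality at a low-lying height appears in \cite[Theorem 2]{CChiM}, where $K(t,t)+|K(t,-t)|$ controls the average order of vanishing at $t$.

\smallskip

\noindent{\sc Remark.} The families in (ii) are constructed for the purpose and are not claimed to be automorphic. Their $L$-functions are polynomials in $q^{-s}$ with an Euler product $\prod_{\mathfrak p}(1-\chi(\mathfrak p)|\mathfrak p|^{-s})^{-1}$ over the primes of $\mathbb F_q[T]$, where $|\chi(\mathfrak p)|\le1$. Part (ii) therefore says that a better bound needs information beyond (F1)--(F3).

\smallskip

Now let $J$ be any non-empty finite union of compact intervals, and write $J\cup(-J)$ as a disjoint union of intervals $[a_j,b_j]$, $1\le j\le k$. Consider the condition
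\begin{equation}\label{P}\tag{P}
\begin{cases}
K(a_j,x)>0\ \text{ for all $j$ and all } x\in[a_j,b_j];\\
\text{every principal minor of }\big(K(a_i,b_j)\big)_{i,j=1}^k\text{ is positive.}
\end{cases}
\end{equation}

\begin{theorem}\label{ThmUnion}
If \eqref{P} fails, then $\dist(J,Z(\Q))\to0$ for every family of type $(G,\Delta)$. If \eqref{P} holds, there is a family of type $(G,\Delta)$ with $\liminf_{\Q\to\infty}\dist(J,Z(\Q))>0$.
\end{theorem}

From this point of view, Theorem A uses only the first line of \eqref{P}. The prototype for Theorem \ref{ThmUnion} is Krein's solution of the power moment problem with gaps, which requires one quadratic form to be non-negative for each subset of the gaps (see \cite{KN,dD}). In our setting these forms are infinite-dimensional, and the point is that finitely many determinants control them.

\subsection{Polynomial weights in de Branges spaces}
We refer to \cite{dB} for the general theory. Write $F^*(z)=\overline{F(\bar z)}$. An entire function $E$ is \emph{Hermite--Biehler} if $|E^*|<|E|$ in the upper half-plane. The space $\HH(E)$ consists of the entire functions $F$ for which $F/E$ and $F^*/E$ have bounded type and non-positive mean type there, and
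\[
\|F\|_{\HH(E)}^2=\int_\R|F(x)/E(x)|^2\dd x<\infty.
\]
If $E=A-iB$ with $A,B$ real entire, its reproducing kernel is \cite[Theorem 19]{dB}
\begin{equation}\label{Kernel}
K(w,z)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{\pi(z-\bar w)}.
\end{equation}
Set $\X_k=\X_k(E)=\{F\in\HH(E):z^kF\in\HH(E)\}$.

\smallskip
\noindent\emph{Extremal Problem}: Let $P,R$ be non-zero complex polynomials with $k=\max\{\deg P,\deg R\}\ge1$, and suppose that $\X_k\ne\{0\}$. Determine
\[
\EP(E,P,R):=\inf_{0\ne F\in\X_k}\frac{\|PF\|_{\HH(E)}^2}{\|RF\|_{\HH(E)}^2}.
\]

The main analytic result of \cite{R}, which extends the case $\alpha=0$ from \cite{CGO}, is as follows.

\begin{theoremB}[Ramos {\cite[Theorem 4]{R}}]
Assume that $E$ has no real zeros, that $E(iz)$ is real entire, that $A\notin\HH(E)$, and that $\X_k\ne\{0\}$. Let $\omega=e^{i\pi/k}$. Then $\EP(E,(z-\alpha)^k,1)^{1/2k}$ is the first positive zero of
\[
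x\mapsto A(\alpha+x)A(\alpha-x)\det\bigg(\sum_{r=0}^{2k-1}\omega^{-r(l+j-1)}\frac BA(\alpha+\omega^rx)\bigg)_{l,j=1}^k.
\]
\end{theoremB}

We remove the first three assumptions and allow arbitrary $P$ and $R$. Factor $E=TE_0$, where $T$ is real entire with only real zeros and $E_0$ has no real zeros, and let $K_0$ be the kernel of $\HH(E_0)$. For polynomials $\Pi_1,\Pi_2$ of degree $k$, define the $k\times k$ matrix
\[
\K(\Pi_1,\Pi_2)=\big(\partial_z^{\,i}\partial_{\bar w}^{\,j}K_0(w,z)\big).
\]
Its rows are indexed by the pairs $(z,i)$, where $z$ is a zero of $\Pi_1$ and $i\ge0$ is less than its multiplicity. Its columns are indexed by the analogous pairs $(w,j)$ for $\Pi_2$. No derivatives occur if the zeros are simple.

Let $\ell=\lim_{x\to\infty}|P(x)/R(x)|^2\in[0,\infty]$. For $0<\lambda<\ell$ the polynomial $PP^*-\lambda RR^*$ has degree $2k$. Choose \emph{any} factorization
\begin{equation}\label{Factor}
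PP^*-\lambda RR^*=\Pi_1\Pi_2^*,\qquad\deg\Pi_1=\deg\Pi_2=k,
\end{equation}
and put $\K(\lambda)=\K(\Pi_1,\Pi_2)$.

\begin{theorem}\label{ThmEP}
Let $E$ be any Hermite--Biehler function with $\X_k\ne\{0\}$.
\begin{enumerate}[(i)]
\item Suppose that $\det\K(\lambda)=0$ has a solution in $(0,\ell)$. This is always the case if $\deg P>\deg R$. Then there is a smallest solution $\lambda_0$, and
\[
\EP(E,P,R)=\lambda_0.
\]
The extremizers are exactly the functions
\[
\frac{T(z)}{\Pi_1(z)}\sum_{(w,j)}v_{w,j}\,\partial_{\bar w}^{\,j}K_0(w,z),\qquad0\ne v\in\ker\K(\lambda_0).
\]
\item Otherwise $\EP(E,P,R)\ge\ell$, with equality if $\HH(E)$ is infinite-dimensional.
\end{enumerate}
\end{theorem}

Taking $\Pi_1,\Pi_2=(z-\alpha)^k\pm x^k$ gives the following form of Theorem B.

\begin{corollary}
For every Hermite--Biehler function $E$ with $\X_k\ne\{0\}$ and every $\alpha\in\R$, the number $\EP(E,(z-\alpha)^k,1)^{1/2k}$ is the first positive zero of
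\[
x\mapsto\det\big(K_0(\alpha+\omega^{2j}x,\ \alpha+\omega^{2l+1}x)\big)_{j,l=0}^{k-1}.
\]
\end{corollary}

The proofs in \cite{CGO,R} pass to a space of sequences by interpolation at the zeros of $A$. We use orthogonality directly, which is why no assumption on $E$ is needed. Similar determinants of Christoffel--Darboux kernels are familiar from orthogonal polynomials and random matrix theory, see for instance \cite{SF}.

Section \ref{SecMeasures} translates the questions about zeros into questions about measures. Theorem \ref{ThmInterval} is proved in Section \ref{SecInterval}, and Theorems \ref{ThmEP} and \ref{ThmUnion} in Section \ref{SecEP}.

\section{Limiting Measures and Model Families}\label{SecMeasures}

Let $\M=\M(G,\Delta)$ be the set of even non-negative Radon measures $\nu$ on $\R$ such that
\begin{equation}\label{Iso}
\int_\R|F|^2\dd\nu=\|F\|^2\qquad\text{for all }F\in\HH.
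\end{equation}
By polarization, such a measure also represents the inner product. It suffices to check \eqref{Iso} on the dense subspace $\mathcal D=\{F:\widehat F\in C_c^\infty(-\Delta/2,\Delta/2)\}$. Indeed, if $F_n\in\mathcal D$ tends to $F$ in $\HH$, then $F_n$ is Cauchy in $L^2(\nu)$ and tends to $F$ pointwise.

We shall use Krein's factorization theorem \cite[p.~154]{A}: an entire function of type at most $2\pi\Delta$ that is non-negative and integrable on $\R$ equals $FF^*$ for some $F\in\HH$. One such function is
\begin{equation}\label{Phi}
\Phi(x)=\frac{\sin^2\pi\Delta x}{x^2}+\frac{\cos^2\pi\Delta x}{(x-\frac1{2\Delta})^2}\asymp\frac1{1+x^2}.
\end{equation}

\begin{lemma}\label{LemLimit}
Let $\F$ have type $(G,\Delta)$, and put $\nu_\Q=|\F(\Q)|^{-1}\sum_{f\in\F(\Q)}\sum_{\gamma_f}\boldsymbol\delta_{\tilde\gamma_f}$. Every sequence $\Q\to\infty$ has a subsequence along which $\nu_\Q$ converges vaguely to some $\nu\in\M$. Along it, $\limsup\dist(J,Z(\Q))\le\dist(J,\supp\nu)$ for every non-empty compact set $J$.
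\end{lemma}

\begin{proof}
By (F1) the measure $\nu_\Q$ is even. So is $W_G$, hence (F3) also holds for test functions that are not even. For $F\in\mathcal D$ we may apply it to $|F|^2$ and to $x^2|F|^2$. Given a compact set, we can choose $F\in\mathcal D$ with $|F|\ge1$ on it. Thus the $\nu_\Q$ are bounded on compact sets as $\Q\to\infty$, and a subsequence has a vague limit $\nu$. For fixed $F\in\mathcal D$ and large $\Q$ we have $\int_{|x|>y}|F|^2\dd\nu_\Q\ll_Fy^{-2}$. We may therefore pass to the limit and obtain \eqref{Iso}. The last assertion holds because an open set meeting $\supp\nu$ eventually has positive $\nu_\Q$-measure.
\end{proof}

Conversely, every measure in $\M$ gives rise to a family.

\begin{proposition}\label{PropModel}
Let $\nu\in\M$. There is a family of type $(G,\Delta)$ such that, for each $y>0$, we have $Z(\Q)\cap[-y,y]\subset\supp\nu$ for all large $\Q$. Its members have Euler products as described after Theorem \ref{ThmInterval}.
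\end{proposition}

\begin{proof}
\emph{Step 1: the distribution function of $\nu$.} Let $\phi$ be a real Schwartz function with $\supp\widehat\phi\subset(-\Delta,\Delta)$. For large $C$, Krein's theorem applies to both $C\Phi$ and $C\Phi-\phi$, so that
\begin{equation}\label{SameInt}
\int\phi\dd\nu=\int\phi\,W_G\dd x.
\end{equation}
Applying \eqref{Iso} to the translates of a fixed $F$ with $|F|\ge1$ on $[0,1]$ gives $\nu([x,x+1])\ll1$ uniformly in $x$. Next take $\phi=|F|^2*\mathbf 1_{[-x,x]}$ in \eqref{SameInt}, with $F\in\mathcal D$ and $\int|F|^2\dd t=1$. Since $|\phi(t)-\mathbf 1_{[-x,x]}(t)|\ll(1+||t|-x|)^{-2}$, we get
\[
\nu([-x,x])=\int_{-x}^xW_G(t)\dd t+O(1)=2x+O(1).
\]
For $u>0$ let $X(u)=\min\{x\ge0:\nu([-x,x])\ge2u\}$. This function is non-decreasing, takes its values in $\supp\nu$, and satisfies $X(u)=u+O(1)$. Moreover, for even Schwartz functions $\phi$,
\begin{equation}\label{Quantile}
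\int\phi\dd\nu=2\int_0^\infty\phi(X(u))\dd u.
\end{equation}

\emph{Step 2: the family.} Fix a prime $q$. For $n\ge1$ and $1\le l\le n$ put $N=2n+1$ and $x_j=X(j-1+l/n)$, $1\le j\le n$. For $\varepsilon=\pm1$ define
\begin{equation}\label{Model}
L_{n,l}^{\varepsilon}(s)=(1+\varepsilon q^{1/2-s})\prod_{j=1}^n\Big(1-2\cos\Big(\frac{2\pi x_j}N\Big)q^{1/2-s}+q^{1-2s}\Big).
\end{equation}
This Dirichlet polynomial has real coefficients. The function $\Lambda(s)=q^{Ns/2}L_{n,l}^\varepsilon(s)$ satisfies $\Lambda(s)=\varepsilon\Lambda(1-s)$, so the conductor is $q^N$. All zeros lie on the critical line. The normalized zeros are $\pm x_j+N\Z$, together with $N/2+N\Z$ if $\varepsilon=1$, or with $N\Z$ if $\varepsilon=-1$.

For $\Q=q^N$, let $\F(\Q)$ have $n$ members, with $L$-functions $L_{n,l}^{+1}$ for $1\le l\le n$. Then (F1) and (F2) hold. Since $x_j\le n+O(1)$, the zeros other than the $\pm x_j$ have absolute value at least $n-O(1)$. This proves the assertion on $Z(\Q)$. As there are $N$ zeros in each period, these other zeros contribute $O(1/N)$ to the average in (F3). That average is therefore
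\[
\frac2n\sum_{i=1}^{n^2}\phi\big(X(i/n)\big)+O(1/N).
\]
The function $X$ is continuous almost everywhere, so by dominated convergence this tends to \eqref{Quantile}. In view of \eqref{SameInt}, condition (F3) holds.

\emph{Step 3: the Euler product.} We have $\log L_{n,l}^\varepsilon(s)=-\sum_{m\ge1}s_mq^{m/2}q^{-ms}/m$ for $\operatorname{Re}s>\frac12$, where
\[
s_m=(-\varepsilon)^m+2\sum_{j=1}^n\cos(2\pi mx_j/N).
\]
For $m<N$ we have $2\sum_{j=1}^n\cos(2\pi mj/N)=-1$. As $x_j=j+O(1)$, it follows that $|s_m|\le Cm$, with $C\ge1$ independent of $n,l,q$. For $m\ge N$ this bound is trivial.

Let $\pi_q(d)$ be the number of monic irreducible polynomials of degree $d$ in $\mathbb F_q[T]$, so that $\sum_{d\mid m}d\pi_q(d)=q^m$. Define real numbers $\chi_d$ recursively by
\[
\sum_{d\mid m}d\,\pi_q(d)\,\chi_d^{m/d}=-s_mq^{m/2}.
\]
The sum of $d\pi_q(d)$ over the proper divisors of $m$ is at most $2q^{m/2}$. If $q\ge(C+4)^2$, induction gives $|\chi_m|\le(Cm+2)/(q^{m/2}-2)\le1$. Put $\chi(\mathfrak p)=\chi_{\deg\mathfrak p}$ and $|\mathfrak p|=q^{\deg\mathfrak p}$. Comparing logarithms, we find that $L_{n,l}^\varepsilon(s)=\prod_{\mathfrak p}(1-\chi(\mathfrak p)|\mathfrak p|^{-s})^{-1}$ for $\operatorname{Re}s>1$.
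\end{proof}

\section{Proof of Theorem \ref{ThmInterval}: the Optimal Interval}\label{SecInterval}

We begin with some standard facts. Let $E$ be a Hermite--Biehler function without real zeros. On the real line $E(x)=|E(x)|e^{-i\varphi(x)}$, with a smooth \emph{phase} $\varphi$ satisfying $\varphi'>0$. By \eqref{Kernel},
\begin{equation}\label{Sine}
K(x,y)=|E(x)E(y)|\,\frac{\sin(\varphi(y)-\varphi(x))}{\pi(y-x)}\qquad(x,y\in\R).
\end{equation}
For $\theta\in\R$ put $S_\theta=e^{i\theta}E-e^{-i\theta}E^*$. At the points $x$ with $\varphi(x)\equiv\theta\pmod\pi$, the kernels $K(x,z)$ are mutually orthogonal non-zero multiples of $S_\theta(z)/(z-x)$. By \cite[Theorems 22 and 29]{dB}, the identity
\begin{equation}\label{Parseval}
\|F\|_{\HH(E)}^2=\sum_{\varphi(x)\equiv\theta\ (\mathrm{mod}\ \pi)}\frac{\pi\,|F(x)|^2}{|E(x)|^2\varphi'(x)}
\end{equation}
holds for all $F\in\X_1$. It holds for all $F\in\HH(E)$ unless $S_\theta\in\HH(E)$, and this happens for at most one $\theta$ modulo $\pi$.

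Our space $\HH$ is isometrically equal to a space $\HH(E)$ in which $E$ has no real zeros, $A$ is even and $B$ is odd; see \cite[Section 5.2]{CChiM} and \cite[Section 4.1]{R}. We fix such an $E$, with $E(0)>0$, for the rest of this section. Then $|E|$ is even, $K(-w,-z)=K(w,z)$, and we may take $\varphi$ odd. Since $\X_1$ is infinite-dimensional, \eqref{Parseval} forces $\varphi$ to be unbounded. By \eqref{Sine}, the $\tau_m$ exist and satisfy $\varphi(\tau_m)=m\pi/2$.

\begin{lemma}\label{LemUpper}
Let $\nu\in\M$. Then $\nu([0,\tau_1])>0$. If $0<a<b$ and $|K(a,b)|=|K(-a,b)|$, then $\nu([a,b])>0$.
\end{lemma}

\begin{proof}
Choose the sign so that $H=K(a,\cdot)\pm K(-a,\cdot)$ vanishes at $b$. This function is even or odd, so it also vanishes at $-b$. It is not identically zero, because the evaluations at $a$ and $-a$ are linearly independent on $\HH$. Put $F=H/(z^2-b^2)\in\X_2$. Since $(z^2-a^2)F$ vanishes at $\pm a$,
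\[
\int(x^2-a^2)(x^2-b^2)|F(x)|^2\dd\nu(x)=\langle(z^2-a^2)F,H\rangle=0.
\]
If $\nu([a,b])=0$, then by evenness the quartic is positive $\nu$-almost everywhere. Then $F=0$ in $L^2(\nu)$, contradicting \eqref{Iso}.

For the first assertion take $F=K(-\tau_1,\cdot)/(z-\tau_1)\in\X_1$. Then
\[
\int(x^2-\tau_1^2)|F|^2\dd\nu=\langle(z+\tau_1)F,K(-\tau_1,\cdot)\rangle=0,
\]
and we conclude in the same way.
\end{proof}

The extremal measures come from the Hermite--Biehler functions $E_t(z)=(1-itz)E(z)$, $t\ge0$. Quadrature formulas of this kind were used by Littmann \cite{L} and by Carneiro, Chandee, Littmann, and Milinovich \cite{CCLM} in the Beurling--Selberg problem for a centered interval. The phase of $E_t$ is $\varphi_t(x)=\varphi(x)+\arctan tx$. For $m\in\Z$ let
\[
\nu_{t,m}=\sum_{\varphi_t(x)\equiv m\pi/2\ (\mathrm{mod}\ \pi)}\frac{\pi}{|E(x)|^2\varphi_t'(x)}\,\boldsymbol\delta_x.
\]
This measure is even, because $\varphi_t$ is odd. If $F\in\mathcal D$, then $(1-itz)F$ belongs to $\X_1(E_t)$, and its norm in $\HH(E_t)$ is $\|F\|$. So \eqref{Parseval} for $E_t$ shows that $\nu_{t,m}\in\M$. The atoms of $\nu_{t,m}$ are the real zeros of $A-tzB$ if $m$ is odd, and of $B+tzA$ if $m$ is even.

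\begin{proof}[Proof of Theorem \ref{ThmInterval}]
By symmetry we may assume $\alpha\ge0$. We abbreviate the two constants to $\mathbb A$ and $\mathbb B$. By Lemma \ref{LemLimit} and Proposition \ref{PropModel}, parts (i) and (ii) follow from
\begin{equation}\label{MaxDist}
\max_{\nu\in\M}\dist(\alpha,\supp\nu)=\mathbb B.
\end{equation}
For (iii), put $\psi(x)=\varphi(\alpha+x)-\varphi(\alpha-x)$. This function is strictly increasing, and $\psi(\sqrt{\mathbb A})=\pi$ by \eqref{Sine}. So we only need to compare $\psi(\mathbb B)$ with $\pi$.

\emph{Case 1: $\alpha\le\tau_2/2$.} By Lemma \ref{LemUpper}, the support of each $\nu\in\M$ meets $[0,\tau_1]$. Its distance to $\alpha$ is thus at most $\max\{\alpha,\tau_1-\alpha\}$. On the other hand, $\nu_{0,0}$ has no mass in $(0,\tau_2)$, and $\nu_{0,1}$ has none in $(-\tau_1,\tau_1)$. Their supports are at distance at least $\alpha$ and $\tau_1-\alpha$ from $\alpha$, respectively. This proves \eqref{MaxDist}.

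Moreover, $\psi(\alpha)=\varphi(2\alpha)\le\pi$, with equality exactly when $\alpha=\tau_2/2$. Likewise $\psi(\tau_1-\alpha)=\pi/2-\varphi(2\alpha-\tau_1)\le\pi$, with equality exactly when $\alpha=0$. This gives (iii).

\emph{Case 2: $\alpha>\tau_2/2$.} For $m\ge1$ let $x_m(t)>0$ be the solution of $\varphi_t(x)=m\pi/2$. As $t$ runs over $[0,\infty)$, it decreases strictly and continuously from $\tau_m$, with limit $\tau_{m-1}$. Hence $x_m(t)+x_{m+2}(t)$ runs once through the interval
\[
(\tau_{m-1}+\tau_{m+1},\ \tau_m+\tau_{m+2}].
\]
These intervals partition $(\tau_2,\infty)$. There are therefore unique $m\ge1$ and $t\ge0$ such that $a=x_m(t)$ and $b=x_{m+2}(t)$ satisfy $a+b=2\alpha$. Put $\beta=(b-a)/2<\alpha$. As $a$ and $b$ are consecutive atoms of $\nu_{t,m}$,
\begin{equation}\label{Attain}
\dist(\alpha,\supp\nu_{t,m})=\beta.
\end{equation}
Furthermore,
\begin{equation}\label{Gain}
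\psi(\beta)=\varphi(b)-\varphi(a)=\pi-(\arctan tb-\arctan ta)\le\pi,
\end{equation}
so that $K(a,b)\ge0$. From \eqref{Kernel} and the parity of $A$ and $B$,
\begin{align*}
K(a,b)+K(-a,b)&=\frac{2\,\big(bA(a)B(b)-aA(b)B(a)\big)}{\pi(b^2-a^2)},\\
K(a,b)-K(-a,b)&=\frac{2\,\big(aA(a)B(b)-bA(b)B(a)\big)}{\pi(b^2-a^2)}.
\end{align*}
If $m$ is odd, then $A(x)=txB(x)$ at $x=a,b$, and the first expression vanishes. If $m$ is even, then $B(x)=-txA(x)$ at $x=a,b$, and the second one vanishes. In both cases $\beta$ solves \eqref{DefB}.

If there were a smaller positive solution $x$, Lemma \ref{LemUpper} would give $\nu_{t,m}([\alpha-x,\alpha+x])>0$, contrary to \eqref{Attain}. Hence $\mathbb B=\beta$. Now \eqref{MaxDist} follows from \eqref{Attain} and Lemma \ref{LemUpper}. Finally, equality holds in \eqref{Gain} exactly when $t=0$, that is, when $2\alpha=\tau_m+\tau_{m+2}$. This gives (iii).
\end{proof}

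\section{The Extremal Problem with Polynomial Weights}\label{SecEP}

Multiplication by $T$ maps $\HH(E_0)$ isometrically onto $\HH(E)$. It is onto because square-integrability of $F/E$ on $\R$ forces $F/T$ to be entire. This map commutes with multiplication by polynomials. We may therefore assume in this section that $E$ has no real zeros and that $K_0=K$. Norms and inner products are those of $\HH(E)$.

Multiplying or dividing by a polynomial affects neither bounded type nor mean type. It follows that $\HH(E)$ and $\X_k$ are closed under dividing out zeros, and that $\Pi\X_k\subset\HH(E)$ whenever $\deg\Pi\le k$. For the same reason,
\begin{equation}\label{Range}
\Pi\X_k=\{H\in\HH(E):H/\Pi\text{ is entire}\}\qquad\text{if }\deg\Pi=k.
\end{equation}
This is a closed subspace of codimension at most $k$.

\begin{lemma}\label{LemNull}
Suppose that $\X_k\ne\{0\}$, and let $\Pi_1,\Pi_2$ have degree $k$. The map
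\[
v\mapsto\frac1{\Pi_1}\sum_{(w,j)}v_{w,j}\,\partial_{\bar w}^{\,j}K(w,\cdot)
\]
is an isomorphism from $\ker\K(\Pi_1,\Pi_2)$ onto
\[
\mathcal N=\{F\in\X_k:\langle\Pi_1F,\Pi_2H\rangle=0\text{ for all }H\in\X_k\}.
\]
\end{lemma}

\begin{proof}
The function $K_{w,j}=\partial_{\bar w}^{\,j}K(w,\cdot)$ represents the functional $H\mapsto H^{(j)}(w)$. By \eqref{Range}, the $k$ functions $K_{w,j}$ attached to $\Pi_2$ span $(\Pi_2\X_k)^\perp$.

They are linearly independent. To see this, divide out zeros to obtain an $H\in\X_k$ that vanishes at no zero of $\Pi_2$. The $k$-dimensional space $\{pH:\deg p<k\}\subset\HH(E)$ meets $\Pi_2\X_k$ only in $0$, so $\Pi_2\X_k$ has codimension exactly $k$.

Thus $F\in\mathcal N$ if and only if $\Pi_1F=\sum v_{w,j}K_{w,j}$ for some $v$, which is then unique. By \eqref{Range}, such a sum lies in $\Pi_1\X_k$ if and only if it vanishes at the zeros of $\Pi_1$ with their multiplicities. This is the condition $\K(\Pi_1,\Pi_2)v=0$.
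\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEP}]
Let $\lambda_*=\EP(E,P,R)<\infty$, and consider the Hermitian forms
\[
\mathfrak b_\lambda(F,H)=\langle PF,PH\rangle-\lambda\langle RF,RH\rangle\qquad(F,H\in\X_k).
\]
For $0<\lambda<\ell$, the factorization \eqref{Factor} gives $\mathfrak b_\lambda(F,H)=\langle\Pi_1F,\Pi_2H\rangle$. If $\det\K(\lambda)=0$, Lemma \ref{LemNull} provides $F\ne0$ with $\mathfrak b_\lambda(F,F)=0$, and so $\lambda_*\le\lambda$.

Suppose now that $\lambda_*<\ell$. Then $\ell>0$, so $\deg P=k$. We claim that an extremizer exists. Take $F_n\in\X_k$ with $\|RF_n\|=1$ and $\|PF_n\|^2\to\lambda_*$. Since $P\X_k$ is closed, a subsequence of $PF_n$ converges weakly to $PF$ for some $F\in\X_k$. Weak convergence in $\HH(E)$ implies locally uniform convergence, and the maximum principle then gives $F_n\to F$ locally uniformly.

As $\lambda_*<\ell$, there is a $c>0$ such that $|P|^2-\lambda_*|R|^2\ge c|R|^2$ outside a compact subset of $\R$. If $F$ were zero, we would get $\mathfrak b_{\lambda_*}(F_n,F_n)\ge c-o(1)$, although the left side tends to $0$. So $F\ne0$. Uniform convergence on the compact set and Fatou's lemma outside it give $\mathfrak b_{\lambda_*}(F,F)\le0$. Hence $F$ is an extremizer, and in particular $\lambda_*>0$.

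The form $\mathfrak b_{\lambda_*}$ is non-negative. By the Cauchy--Schwarz inequality, the extremizers are exactly the non-zero $F$ with $\mathfrak b_{\lambda_*}(F,\cdot)=0$. Lemma \ref{LemNull} now shows that $\det\K(\lambda_*)=0$, and it identifies the extremizers.

We have shown that a solution in $(0,\ell)$ exists if and only if $\lambda_*<\ell$, and that $\lambda_*$ is then the smallest one. If $\deg P>\deg R$, then $\ell=\infty$ and this condition is automatic. This proves (i) and the inequality in (ii).

In case (ii) we have $\ell<\infty$, so $\deg R=k$. If $\HH(E)$ is infinite-dimensional, then $R\X_k$ contains an infinite orthonormal sequence $RF_n$. As above, $F_n\to0$ locally uniformly. Therefore $\|PF_n\|^2\to\ell$, and $\lambda_*\le\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmUnion}}
Given disjoint intervals $I_j=[a_j,b_j]$, put $p_j(x)=(x-a_j)(x-b_j)$, and let $p_S=\prod_{j\in S}p_j$ for a set $S$ of indices. If $\mu$ is any measure representing the norm of $\HH(E)$, and $F\in\X_{|S|}$, then
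\begin{equation}\label{Forms}
\int p_S|F|^2\dd\mu=\Big\langle F\prod_{j\in S}(z-a_j),\ F\prod_{j\in S}(z-b_j)\Big\rangle.
\end{equation}
In particular this quadratic form does not depend on $\mu$. The main step is to recover its positivity from the determinants.

\begin{lemma}\label{LemPositive}
Let $\HH(E)$ be infinite-dimensional, with $E$ free of real zeros. Suppose that its kernel and the disjoint intervals $I_1,\dots,I_k$ satisfy \eqref{P}. Then all the forms \eqref{Forms} are positive definite.
\end{lemma}

\begin{proof}
Condition \eqref{P} passes to subcollections, so we may take $S=\{1,\dots,k\}$. We argue by induction on $k$, for all $E$ at once.

By \eqref{P} and \eqref{Sine}, $\varphi(b_j)-\varphi(a_j)<\pi$ for each $j$. We can therefore choose $\theta$ with $S_\theta\notin\HH(E)$ and $\varphi\not\equiv\theta\pmod\pi$ throughout $I_1$. Then \eqref{Parseval} gives a discrete measure $\mu$ representing the norm, with no atom in $I_1$ and at most one atom in each $I_j$. On its support $p_1(x)\asymp1+x^2$, so
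\[
\|F\|_1^2:=\int p_1|F|^2\dd\mu\asymp\|(z+i)F\|^2\qquad(F\in\X_1).
\]
This settles the case $k=1$.

By \eqref{Range}, $\X_1$ is an infinite-dimensional Hilbert space under $\|\cdot\|_1$. Point evaluations are continuous on it. The space and its norm are preserved by $F\mapsto F^*$, and by $F\mapsto F(z)(z-\bar w)/(z-w)$ when $w$ is a non-real zero of $F$. By \cite[Theorem 23]{dB}, a space with these properties is isometrically equal to $\HH(\widetilde E)$ for some Hermite--Biehler function $\widetilde E$. The elements of $\X_1$ have no common zero, so $\widetilde E$ has no real zeros. Also $\X_{k-1}(\widetilde E)=\X_k(E)$, and $p_1\mu$ represents the norm of $\HH(\widetilde E)$. To complete the induction it suffices to verify \eqref{P} for the kernel $\widetilde K$ of $\HH(\widetilde E)$ and the intervals $I_2,\dots,I_k$.

For real $w\ne a_1$ we have
\[
\widetilde K(w,z)=\frac1{(w-a_1)(z-b_1)}\left(K(w,z)-\frac{K(w,b_1)K(a_1,z)}{K(a_1,b_1)}\right).
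\]
Indeed, the right side lies in $\X_1$, and it reproduces $F(w)$ because $\langle F,H\rangle_1=\langle(z-a_1)F,(z-b_1)H\rangle$. The expression in parentheses is a Schur complement. Hence, for $S'\subset\{2,\dots,k\}$,
\[
\det\big(\widetilde K(a_i,b_j)\big)_{i,j\in S'}=\frac{\det\big(K(a_i,b_j)\big)_{i,j\in S'\cup\{1\}}}{K(a_1,b_1)\prod_{j\in S'}(a_j-a_1)(b_j-b_1)}.
\]
This is positive, since disjointness gives $(a_j-a_1)(b_j-b_1)>0$.

It remains to show that $\widetilde K(a_j,\cdot)$ has no zero in $I_j$ for $j\ge2$. Suppose it has one. Since $\widetilde K(a_j,b_j)>0$, formula \eqref{Sine} shows that the phase of $\widetilde E$ increases by more than $2\pi$ on $I_j$. So $I_j$ contains points $y_0<y_1<y_2$ whose phases are congruent modulo $\pi$. The kernels $\widetilde K(y_r,\cdot)$ are orthogonal, and they are non-zero multiples of $H(z)/(z-y_r)$ for a single entire function $H$.

Let $y$ be the atom of $\mu$ in $I_j$, or any real number if there is none, and put
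\[
F(z)=(z-y)\,\frac{H(z)}{(z-y_0)(z-y_1)(z-y_2)}.
\]
By partial fractions, $F$ and $zF$ lie in the span of the three kernels. Consequently
\[
\int p_1p_j|F|^2\dd\mu=\langle(z-a_j)F,(z-b_j)F\rangle_1=\sum_{r=0}^2\frac{p_j(y_r)|F(y_r)|^2}{\widetilde K(y_r,y_r)}\le0.
\]
But $F(y)=0$, and $p_1p_j>0$ at every atom of $\mu$ other than $y$. Since $\int|F|^2\dd\mu=\|F\|^2>0$, the left side is positive, a contradiction.
\end{proof}

We now return to $\HH(E)=\HH$. The next lemma adapts the classical argument for the moment problem with gaps; for the decomposition of polynomials that it imitates, see \cite{BM,KN}.

\begin{lemma}\label{LemMoment}
Suppose that $a_j<b_j$ for all $j$ and that all the forms \eqref{Forms} are non-negative. Then some non-negative measure supported on $Y=\R\setminus\bigcup_j(a_j,b_j)$ satisfies \eqref{Iso}.
\end{lemma}

\begin{proof}
Let $V$ be the space of real entire functions of type at most $2\pi\Delta$ that are $O(x^{-2})$ on $\R$. We claim that $\int\phi\,W_G\dd x\ge0$ whenever $\phi\in V$ is non-negative on $Y$.

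Assume $\phi\not\equiv0$. Then $\phi$ changes sign an even number of times in each $I_j$, and nowhere else. Hence $\phi=g\cdot h$, where $g$ is entire and non-negative on $\R$, and $h$ is a finite product of quadratics $(x-c)(x-d)$ with $c,d$ in a common $I_j$. Each such quadratic is a non-negative multiple of $p_j$ plus a non-negative polynomial of degree at most $2$. Indeed, after normalizing to $I_j=[-1,1]$,
\[
(x-c)(x-d)=\frac{1-cd}2(x^2-1)+\frac{(1+c)(1+d)}4(x-1)^2+\frac{(1-c)(1-d)}4(x+1)^2.
\]
Multiplying out, we get $h=\sum_Sp_Sh_S$ with polynomials $h_S\ge0$ such that $\deg(p_Sh_S)\le\deg h$. Here $S$ may be empty, and $p_\emptyset=1$.

Each $gh_S$ is non-negative and has type at most $2\pi\Delta$, and $p_Sgh_S$ is integrable. By Krein's theorem, $gh_S=|F_S|^2$ on $\R$ with $F_S\in\X_{|S|}$. Thus $\int\phi\,W_G\dd x=\sum_S\int p_S|F_S|^2W_G\dd x\ge0$, as claimed.

Regard $V$ as a subspace of the space $\mathcal C$ of real continuous functions on $Y$ that are $O(x^{-2})$. By \eqref{Phi}, every element of $\mathcal C$ is dominated by a multiple of $\Phi\in V$. The M.~Riesz extension theorem therefore extends $\phi\mapsto\int\phi\,W_G\dd x$ to a positive functional $\mathcal L$ on $\mathcal C$. On $C_c(Y)$ this functional is given by a measure $\nu$, and $\int\Phi\dd\nu\le\mathcal L(\Phi)$. For $F\in\mathcal D$ and $\delta>0$, the function $|F|^2$ differs from an element of $C_c(Y)$ by at most $\delta\Phi$. Hence $\int|F|^2\dd\nu=\mathcal L(|F|^2)=\|F\|^2$, which suffices for \eqref{Iso}.
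\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUnion}]
Suppose that $\dist(J,Z(\Q))$ does not tend to $0$ for some family of type $(G,\Delta)$. By Lemma \ref{LemLimit}, there is a $\nu\in\M$ whose support misses $J$, and hence also $-J$. Fix a non-empty $S$ and points $b_j'\in I_j$ for $j\in S$. Put $\Pi_1=\prod_{j\in S}(z-b_j')$ and $\Pi_2=\prod_{j\in S}(z-a_j)$. Since $\Pi_1\Pi_2>0$ on $\supp\nu$, we have $\langle\Pi_1F,\Pi_2F\rangle>0$ for all non-zero $F\in\X_{|S|}$. By Lemma \ref{LemNull},
\[
\det\big(K(a_i,b_j')\big)_{i,j\in S}\ne0.
\]
When $b_j'=a_j$ for all $j$, this is a Gram determinant and so it is positive. By continuity it is positive for all choices of the $b_j'$. This gives both parts of \eqref{P}.

Conversely, suppose that \eqref{P} holds. For small $\delta>0$ the intervals $[a_j-\delta,b_j+\delta]$ are still disjoint and still satisfy \eqref{P}. Lemmas \ref{LemPositive} and \ref{LemMoment} give a measure that satisfies \eqref{Iso} and whose support is at distance at least $\delta$ from $J\cup(-J)$. Averaging it with its reflection, we obtain a $\nu\in\M$ with the same property. Proposition \ref{PropModel} provides the required family.
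\end{proof}

\section{Concluding Remarks}

In orthogonal families one usually knows more than (F1)--(F3), because the sign of the functional equation produces zeros at the central point. The optimal bound with this extra information can also be found. As in \cite{CChiM}, let $G^\sharp=\rm U$ for $G=\rm O$ and $G^\sharp=\rm Sp$ for $G=\rm SO(odd)$. Then $W_G=W_{G^\sharp}+\kappa\boldsymbol\delta_0$, with $\kappa=\frac12$ and $\kappa=1$, respectively.

\begin{proposition}
Let $\F$ have type $(G,\Delta)$ with $G\in\{\rm O,SO(odd)\}$. Suppose that $L(\frac12,f)=0$ for a proportion at least $\kappa-o(1)$ of the $f\in\F(\Q)$. Then, for every $\alpha\in\R$,
\[
\limsup_{\Q\to\infty}\dist(\alpha,Z(\Q))\le\min\big\{|\alpha|,\ \mathbb B(G^\sharp,\pi\Delta,\alpha)\big\}.
\]
Equality holds for a family of self-dual $L$-functions in which the proportion of odd functional equations is exactly $\kappa$.
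\end{proposition}

\begin{proof}
Every limit $\nu$ in Lemma \ref{LemLimit} has $\nu(\{0\})\ge\kappa$. Thus $0\in\supp\nu$ and $\nu-\kappa\boldsymbol\delta_0\in\M(G^\sharp,\Delta)$, and the bound follows from \eqref{MaxDist}.

For equality, form the functions \eqref{Model} from a measure in $\M(G^\sharp,\Delta)$ that attains the maximum in \eqref{MaxDist}. Use both signs $\varepsilon$ if $G=\rm O$, and only $\varepsilon=-1$ if $G=\rm SO(odd)$. This adds $\kappa\phi(0)$ to the limit in (F3), so the family has type $(G,\Delta)$. In any bounded set, for large $\Q$, the only new zero is $0$.
\end{proof}

For natural automorphic families, the Katz--Sarnak conjecture predicts that (F3) holds for every $\Delta$, and hence that $\dist(\alpha,Z(\Q))\to0$. We do not enlarge the admissible support for any such family. Theorems \ref{ThmInterval} and \ref{ThmUnion} determine what each given support yields.

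\end{document}
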